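\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\ess}{\widehat{\mu}_{\mathrm{ess}}}

\title{The Exact Defect of Logarithmic Equidistribution\\ on Quasi-Projective Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equidistribution theorems for small points are stated for bounded continuous test functions, whereas local heights and Mahler measures involve functions with logarithmic poles. We determine by how much equidistribution can fail for such functions, in every dimension and at every place of a number field. For poles along a subscheme $Y$ defined over the ground field, the possible limiting errors form exactly a simplex whose size is the height of $Y$. In particular, the sufficient condition of Chambert-Loir and Thuillier is necessary. For canonical heights we also treat poles along an arbitrary real, complex or $p$-adic subvariety: the possible errors depend only on its Zariski closure over the ground field. If that closure is the whole variety, the error can be infinite. The main tool is a uniform lower bound for small sections near an arbitrary, possibly transcendental, point.
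\end{abstract}

\section*{Keywords:}
\textbf{2020 Mathematics Subject Classification: 14G40, 11G50, 37P30}

\section*{Notations}
\begin{itemize}
\item $K$ is a number field. For a place $v$, the absolute value $|\cdot|_v$ on $\ov{K_v}$ extends the usual one on $\Q$, and $n_v:=[K_v:\Q_v]/[K:\Q]$. Vectors carry the maximum norm.
\item Heights and arithmetic intersection numbers are divided by $[K:\Q]$. The Weil height is $h$ and the essential minimum is $\ess$.
\item A \emph{variety} is an integral separated $K$-scheme of finite type. We write $X_v$ for the $K_v$-analytic space of $X$. For $x\in X(\ov K)$, the uniform probability measure on the Galois orbit of $x$ in $X_v$ is $\eta_{x,v}$.
\item A sequence in $X(\ov K)$ is \emph{generic} if every proper closed subset contains only finitely many of its terms. A point of $X(\ov{K_v})$ is \emph{$K$-generic} if it lies over the generic point of $X$.
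\item A \emph{system of constants} is a family of real numbers $c_w\ge1$, indexed by the places of $K$, almost all equal to $1$. We put $t_+:=\max(t,0)$.
\end{itemize}

\section{Introduction}
Let $X$ be a projective variety over $K$ with a canonical height, such as a N\'eron--Tate height or the height of a polarized endomorphism. By the theorems of Szpiro, Ullmo and Zhang \cite{SUZ} and of Yuan \cite{Yuan}, there is a probability measure $\mu_v$ on $X_v$ such that
\begin{equation}\label{eq:intro}
\lim_{m\to\infty}\int_{X_v}f\,d\eta_{x_m,v}=\int_{X_v}f\,d\mu_v
\end{equation}
for every continuous $f$ and every generic sequence $\{x_m\}$ of height tending to $0$. Yuan and Zhang \cite{YZ} extended this to nef adelic divisors on quasi-projective varieties. Biswas \cite{Biswas} then treated big adelic divisors by differentiating their volumes.

The functions which carry arithmetic information, namely local heights, have logarithmic poles and are not covered by these theorems. Pi\~neiro, Szpiro and Tucker \cite{PST} asked whether \eqref{eq:intro} persists for them on $\PP^1$. Autissier \cite{Aut} showed that it does not, using $f(z)=\log|z-2|$ and the roots of $(z^m-1)(z-2)+3$. On the other hand, Chambert-Loir and Thuillier \cite{CLT} proved \eqref{eq:intro} in every dimension when the polar divisor has height zero. Our aim is to describe what happens for any polar locus, including one which is only defined over $K_v$.

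Such a locus cannot be handled directly by intersection theory over $K$. Our first result says that a small section can be very small near a point of $X(\ov{K_v})$ only by vanishing along the Zariski closure of that point over $K$. Below $B(\theta,r)$ is the ball of radius $r$ in a fixed affine chart, and $\ord_X:=0$. In Theorem \ref{thm:lower} we prove the following.

\begin{theorem*}[A]
Let $\ov M$ be an adelic divisor on a smooth projective variety $X$. Let $\theta\in X(\ov{K_v})$, let $Y\subseteq X$ be its Zariski closure over $K$, and let $\epsilon>0$. There is $r_0>0$ such that
\[\sup_{B(\theta,r)}\|s\|_v\ \ge\ r^{\,\ord_Y(s)+\epsilon n}\]
for all $n\ge1$, all non-zero small sections $s$ of $n\ov M$ and all $0<r\le r_0$.
\end{theorem*}

Now let $\ov D$ be an adelic divisor on a quasi-projective variety $U$ of dimension $d$. We assume that it is \emph{equidistributing} (Definition \ref{def:equi}), which is the case in each of the theorems quoted above whenever a generic small sequence exists. Let $X$ be a normal projective variety birational to $U$. To a closed subscheme $Y\subsetneq X$ we attach a height $\delta(Y)\in[0,\infty)$. For a canonical height on $X$ and a reduced $Y$, it is
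\[\delta(Y)=\frac{1}{D^d}\sum_i(\ov D|_{Y_i})^d,\]
where $Y_i$ runs over the components of codimension one.

Let $Z$ be a non-empty proper closed subscheme of $X_{K_v}$ and let $\lambda_Z$ be a Weil function for $Z$. The \emph{$K$-closure} of $Z$ is the smallest closed subscheme $Y\subseteq X$ with $Z\subseteq Y_{K_v}$. We call $Z$ \emph{admissible} if it is defined over $K$, or if $Y=X$, or if $Z$ is reduced and the height is a canonical height on $X$. Our main result combines Theorems \ref{thm:simplex} and \ref{thm:dense}.

\begin{theorem*}[B]
Let $\ov D$ be equidistributing and let $Z$ be admissible with $K$-closure $Y$.
\begin{enumerate}
\item Suppose $Y\ne X$. As $\{x_m\}$ ranges over the generic small sequences, the limit points of
\[n_v\Big(\int\lambda_Z\,d\eta_{x_m,v}-\int\lambda_Z\,d\mu_v\Big)\]
form exactly the interval $[0,\delta(Y)]$. For the Weil functions of $Y$ at all places, a family $(t_w)_w$ of limits occurs simultaneously if and only if $t_w\ge0$ and $\sum_wt_w\le\delta(Y)$.
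\item Suppose $Y=X$. Then $\int\lambda_Z\,d\eta_{x_m,v}\to\infty$ along some generic small sequence.
\end{enumerate}
\end{theorem*}

For example, let $P\in\Z[T_1,\dots,T_d]$ be primitive, with logarithmic Mahler measure $\mathrm m(P)$. The averages of $\log|P|$ over Galois orbits of generic small sequences can converge to every number in $[0,\mathrm m(P)]$ and to no other. For \emph{every} transcendental $\beta\in\C$, however badly approximable, the averages of $\log|z-\beta|$ can tend to $-\infty$.

Since the radius in Theorem A is arbitrary, we also control the distance at which the conjugates accumulate. This gives the exact growth allowed for a test function. In Theorem \ref{thm:growth} we prove the following.

\begin{theorem*}[C]
In the situation of Theorem B(1), let $\chi\colon[0,\infty)\to[0,\infty)$ be continuous and non-decreasing. The function $f=\chi(\lambda_Z)$ is $\mu_v$-integrable and satisfies \eqref{eq:intro} for all generic small sequences if and only if
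\[\chi(t)=O(t)\ \text{ in the case }\delta(Y)=0,\qquad \chi(t)=o(t)\ \text{ in the case }\delta(Y)>0 .\]
\end{theorem*}

The proof of Theorem A follows the pattern of the criteria for algebraic independence with multiplicities \cite{LR} and of Philippon's approach by algebraic approximation \cite{Phi}. We obtain the approximations from Zhang's inequality and conclude with the Waldschmidt--Skoda bound. To pass from sections to points we use theorems of Balla\"y, of Qu and Yin, and of Szachniewicz, recalled as Theorem \ref{thm:inputs}.

Our results concern the class of all small sequences. They do not decide the harder problem of logarithmic equidistribution for torsion or preperiodic points alone, which is related to Ih's conjecture. In Theorem B(2) we do not determine which finite limits occur.

Section 2 recalls what we need about adelic divisors and defines $\delta$. Section 3 proves Theorem A. Section 4 deduces Theorems B and C, and Section 5 compares them with earlier results.

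\section{Review of Adelic Divisors}
By an adelic divisor $\ov M=(M,(g_v)_v)$ on a projective variety we mean a Cartier $\Q$-divisor with a continuous Green function at each place, induced by one integral model at almost all places \cite{Zhang}. For $x$ outside the support of $M$ we have $h_{\ov M}(x)=\sum_vn_v\int g_v\,d\eta_{x,v}$. A section $s\in H^0(X,nM)$ is \emph{small} if $\|s\|_v\le1$ everywhere on $X_v$, for all $v$. A continuous function $f$ on $X_v$ defines an adelic divisor $\mathcal O_v(f)$ with height $n_v\int f\,d\eta_{x,v}$. We will use three known results.

\begin{theorem}\label{thm:inputs}
Let $X$ be a normal projective variety of dimension $d$.
\begin{enumerate}
\item[(a)] \emph{(Zhang \cite{Zhang})} If $\ov M$ is semipositive and $M$ is ample, then
\[\inf_{x\in X(\ov K)}h_{\ov M}(x)\le \frac{\ov M^{d+1}}{(d+1)M^d}.\]
\item[(b)] \emph{(Balla\"y \cite{Bal} in the semipositive case; Qu--Yin \cite{QY} and Szachniewicz \cite{Sza} in general)} If $M$ is big and $\ess(\ov M)>0$, then a positive multiple of $\ov M$ has a non-zero small section.
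\item[(c)] \emph{(Szachniewicz \cite{Sza})} Let $\ov M_1,\dots,\ov M_k$ be adelic divisors. Consider finitely many generic sequences of bounded Weil height along which the vector $(h_{\ov M_i})_i$ converges. Every convex combination of the limits is the limit of this vector along some generic sequence.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (c) is a form of the existential closedness of $\ov\Q$ as a globally valued field. A generic sequence of bounded height defines, along an ultrafilter, a normalised linear functional on arithmetic divisors which is non-negative on effective divisors and zero on principal ones. Such functionals form a convex set, and \cite{Sza} approximates each of them by heights of a generic sequence. Both (b) and (c) pass from model metrics to continuous metrics by uniform approximation.
\end{remark}

Fix a normal, geometrically integral, quasi-projective variety $U$ of dimension $d\ge1$. A \emph{model} is a normal projective variety with a birational map to $U$. Up to finitely many terms, a generic sequence in $U(\ov K)$ is a generic sequence on every model.

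Let $\ov D$ be an adelic divisor on $U$ in the sense of \cite{YZ}, with big generic fiber $D$. By definition it is a limit of model divisors in the boundary topology. So there is an adelic divisor $\ov B$ on a model with the following property: for each $q>0$ there is an adelic divisor $\ov D'$ on a model, with $D'$ big, such that
\begin{equation}\label{eq:approx}
h_{\ov D}\le h_{\ov D'}\le h_{\ov D}+q\,h_{\ov B}\quad\text{on }U(\ov K).
\end{equation}
By \cite[Theorem 5.2.1]{YZ}, $h_{\ov D}$ is also bounded below by the height of an adelic divisor on a model whose underlying divisor is big. Hence $\zeta:=\ess(\ov D)$ is finite, and a generic sequence on which $h_{\ov D}$ is bounded has bounded Weil height on every model. We call a sequence \emph{small} if $h_{\ov D}(x_m)\to\zeta$. Generic small sequences exist because $U$ has countably many closed subsets.

\begin{definition}\label{def:equi}
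We say that $\ov D$ is \emph{equidistributing} if $h_{\ov M}(x_m)$ converges for every generic small sequence and every adelic divisor $\ov M$ on a model. Interlacing two sequences shows that the limit depends only on $\ov M$. We denote it by $\ell(\ov M)$.
\end{definition}

In this case $\ell(\mathcal O_v(f))=n_v\int f\,d\mu_v$ defines a probability measure $\mu_v$ on $X_v$ for each model $X$. The measures $\eta_{x_m,v}$ converge weakly to it along every generic small sequence. The next lemma is the usual variational principle.

\begin{lemma}\label{lem:biswas}
Suppose that $\ov D$ is big and that along some generic sequence $h_{\ov D}$ tends to $\mu_+(\ov D):=\widehat{\mathrm{vol}}(\ov D)/((d+1)\mathrm{vol}(D))$. Then $\zeta=\mu_+(\ov D)$ and $\ov D$ is equidistributing.
\end{lemma}
\begin{proof}
We have $\ess\ge\mu_+$ on big divisors \cite[Lemma 5.3.4]{YZ}, so $\zeta=\mu_+(\ov D)$. Let $\ov M$ be integrable on a model, and shrink $U$ to an open subset of this model. For a generic small sequence and rational $t$ near $0$,
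\[\liminf_m\ t\,h_{\ov M}(x_m)\ge\mu_+(\ov D+t\ov M)-\mu_+(\ov D).\]
The right hand side is differentiable at $t=0$, since both volumes are differentiable at big divisors in integrable directions \cite[Theorem A]{Biswas}. Letting $t\to0$ from both sides shows that $h_{\ov M}(x_m)$ converges. A general $\ov M$ is a uniform limit of integrable ones.
\end{proof}

From now on $\ov D$ is equidistributing. Let $E$ be an effective Cartier divisor on a model, and choose an adelic divisor $\ov E=(E,(g_v))$ with all $g_v\ge0$. Weak convergence and Fatou's lemma give $\ell(\ov E)\ge\sum_vn_v\int g_v\,d\mu_v$. In particular $\mu_v$ does not charge proper closed subsets defined over $K$.

\begin{definition}
The \emph{height} of $E$ is
\[\delta(E):=\ell(\ov E)-\sum_vn_v\int g_v\,d\mu_v\ \ge\ 0 .\]
For a closed subscheme $Y\subsetneq X$ of a model we put $\delta(Y):=\delta(E)$, where $E$ is the inverse image of $Y$ on any model over $X$ on which this inverse image is a Cartier divisor.
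\end{definition}

Two choices of $(g_v)$ differ by finitely many continuous functions, so $\delta(E)$ does not depend on the choice. It is additive in $E$ and invariant under birational pull-back. If $s$ is a non-zero small section of $n\ov M$, the choice $g_v=-\log\|s\|_v$ gives
\begin{equation}\label{eq:small}
\delta(\dv s)\le n\,\ell(\ov M).
\end{equation}

A \emph{Weil function} of a closed subscheme $Z\subsetneq X_{K_v}$ is a continuous map $\lambda_Z\colon X_v\to[0,\infty]$ which is locally $-\log\max_i|f_i|_v+O(1)$, where the $f_i$ generate the ideal of $Z$. For $Y$ defined over $K$, we write $Y$ as an intersection of effective Cartier divisors and let $\lambda_{Y,v}$ be the minimum of their non-negative Green functions. The $\lambda_{Y,v}$ pull back to Green functions of $E$. Thus along every generic small sequence
\begin{equation}\label{eq:total}
\lim_{m\to\infty}\sum_vn_v\int\lambda_{Y,v}\,d\eta_{x_m,v}=\delta(Y)+\sum_vn_v\int\lambda_{Y,v}\,d\mu_v .
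\end{equation}

We say that $h_{\ov D}$ is a \emph{canonical height on $X$} if $U=X$ is projective, $\ov D$ is nef, $D$ is big and $\zeta=0$. Then $\ov D$ is equidistributing, with $\ell(\ov M)=\ov D^d\cdot\ov M/D^d$ for integrable $\ov M$ and $\mu_v=c_1(\ov D)_v^d/D^d$ \cite{Yuan,YZ}. The induction formula of \cite{CLT},
\[\ov D^d\cdot\ov E=(\ov D|_E)^d+\sum_vn_v\int g_v\,c_1(\ov D)_v^d,\]
shows that $\delta(E)=(\ov D|_E)^d/D^d$ on every model over $X$. By the projection formula, this vanishes if $E$ is exceptional over $X$. So if $Y$ is reduced and $Y_i'$ are the strict transforms of its components of codimension one on a smooth model over $X$, then
\begin{equation}\label{eq:canonical}
\delta(Y)=\sum_i\delta(Y_i')=\frac1{D^d}\sum_i(\ov D|_{Y_i})^d .
\end{equation}

\section{Small Sections near a Transcendental Point}
In this section we prove Theorem A, first for polynomials and then in general. For a point $\theta\in X(\ov{K_v})$ of a variety, we fix an affine neighbourhood with a closed embedding into affine space and put $B(\theta,r):=\{x\in X(\ov{K_v}):|x-\theta|_v\le r\}$. Morphisms are locally Lipschitz, so another chart changes small radii by a bounded factor.

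We start by producing algebraic points whose proximity to $\theta$ is much larger than their height.

\begin{lemma}\label{lem:approx}
Let $e\ge1$ and let $\theta\in K_v^e$ have algebraically independent coordinates over $K$. For $y\in\ov K^e$ put
\[\mathrm{pr}(y):=n_v\int\big(-\log|z-\theta|_v\big)_+\,d\eta_{y,v}(z).\]
For every integer $R\ge1$, the set $\Sigma_R:=\{y:\mathrm{pr}(y)\ge R(h(y)+1)\}$ is Zariski dense in $\ov K^e$.
\end{lemma}
\begin{proof}
Let $\Lambda\ge0$ with $\exp(-\Lambda)\in|K_v^\times|_v$. Let $\ov H_\Lambda$ be $\mathcal O(1)$ on $\PP^e$ with the Weil metric at all places $w\neq v$, and at $v$ with the metric defined by the norm
\[\max\big(\exp(-\Lambda)|x_0|_v,\ |x_1-\theta_1x_0|_v,\ \dots,\ |x_e-\theta_ex_0|_v\big).\]
This is the pull-back of the Weil metric by a matrix in $\mathrm{GL}_{e+1}(K_v)$, so it is semipositive.

Pulling back the metric at $v$ by a matrix $\gamma$ changes the top self-intersection by $n_v\log|\det\gamma|_v$. Indeed, the change does not depend on the metric, so it is a homomorphism $\mathrm{GL}_{e+1}(K_v)\to\R$. Such a homomorphism is determined by its values on scalars, where the formula is clear. Hence $\ov H_\Lambda^{e+1}=-n_v\Lambda$.

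Since $\ov H_\Lambda\le\ov H_0$ and both are semipositive, every mixed intersection number of the two is at most $\ov H_0^{e+1}=0$. Therefore
\[(R\ov H_0+\ov H_\Lambda)^{e+1}\le-n_v\Lambda .\]
By Theorem \ref{thm:inputs}(a), for every $T>0$ there are $\Lambda$ and $y\in\PP^e(\ov K)$ with $Rh_{\ov H_0}(y)+h_{\ov H_\Lambda}(y)\le-T$. We have $h_{\ov H_0}\ge h-c$ for a constant $c$, so
\[h_{\ov H_0}(y)-h_{\ov H_\Lambda}(y)\ge(R+1)(h(y)-c)+T .\]
The left hand side is $0$ if $y$ lies at infinity, and is at most $\mathrm{pr}(y)$ otherwise. Letting $T\to\infty$, we see that $\mathrm{pr}$ is unbounded on $\Sigma_R$.

The set $\Sigma_R$ is Galois stable. If it were not dense, it would lie on a hypersurface defined over $K$. Such a hypersurface is at positive distance from $\theta$, so $\mathrm{pr}$ is bounded on it. This is a contradiction.
\end{proof}

Next we need the Waldschmidt--Skoda bound (\cite[Chapter 7]{Wal}; see also \cite{ELS}): \emph{if a finite set $\Sigma\subset\C^e$ lies on no hypersurface of degree less than $t$, then a non-zero polynomial vanishing to order at least $k$ at each point of $\Sigma$ has degree at least $kt/e$.}

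\begin{lemma}\label{lem:poly}
Let $e\ge0$ and let $\theta\in\ov{K_v}^{\,e}$ have algebraically independent coordinates over $K$. Let $(c_w)$ be a system of constants and let $\epsilon>0$. There is $r_0>0$ with the following property. Suppose $n\ge1$ and $Q\in K[T_1,\dots,T_e]$ satisfies
\[|Q(z)|_w\le c_w^n\max(1,|z|_w)^n\quad\text{for all $w$ and all }z\in\ov{K_w}^{\,e},\]
and suppose $\sup_{B(\theta,r)}|Q|_v\le r^{\epsilon n}$ for some $0<r\le r_0$. Then $Q=0$.
\end{lemma}
\begin{proof}
For $e=0$ this is the product formula, so let $e\ge1$. Every finite extension of $K_v$ is a completion of a finite extension of $K$, and the hypotheses are preserved by extending $K$. We may thus assume $\theta\in K_v^e$. Suppose $Q\ne0$. The first hypothesis implies $\deg Q\le n$. The positive constants $C_i$ below depend only on $\theta$, $(c_w)$ and $\epsilon$.

The function $\log\sup_{B(\theta,\rho)}|Q|_v$ is convex in $\log\rho$. It is at most $C_1n$ at $\rho=1$ and at most $\epsilon n\log r$ at $\rho=r$. Hence
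\begin{equation}\label{eq:circles}
\sup_{B(\theta,\rho)}|Q|_v\le\exp(C_1n)\,\rho^{\epsilon n}\qquad(r\le\rho\le1).
\end{equation}

Let $y\in\ov K^e$ be a point all of whose conjugates in $\ov{K_v}^{\,e}$ are at distance at least $r$ from $\theta$. Suppose that $k:=\ord_yQ\le\epsilon n/2$, and let $\xi\in K(y)^\times$ be a non-zero Taylor coefficient of order $k$ of $Q$ at $y$. For a $K$-embedding $\sigma\colon K(y)\to\ov{K_w}$, Cauchy's inequality on the polydisc of radius $1$ around $\sigma y$ gives
\[|\sigma\xi|_w\le(\iota_wc_w)^n\max(1,|\sigma y|_w)^n,\]
where $\iota_w$ is $2$ at Archimedean places and $1$ otherwise. If $w=v$ and $\rho:=|\sigma y-\theta|_v\le1/2$, we use the polydisc of radius $\rho$ instead. It lies in $B(\theta,2\rho)$, so \eqref{eq:circles} gives
\[|\sigma\xi|_v\le\exp(C_1n)(2\rho)^{\epsilon n}\rho^{-k}\le\exp(C_2n)\,\rho^{\epsilon n/2}.\]
The conjugates with $\rho>1/2$ contribute at most $\log 2$ to $\mathrm{pr}(y)$. So the product formula for $\xi$ yields
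\begin{equation}\label{eq:liouville}
\frac\epsilon2\,\mathrm{pr}(y)\le h(y)+C_3 .
\end{equation}

Choose integers $R>2(C_3+1)/\epsilon$ and $t>2e/\epsilon$. By Lemma \ref{lem:approx} there is a finite set $\Sigma\subset\Sigma_R$ lying on no hypersurface of degree less than $t$. Let $r_0<1$ be smaller than the distance from $\theta$ to every conjugate of every point of $\Sigma$. These choices are independent of $n$ and $Q$.

Inequality \eqref{eq:liouville} fails on $\Sigma_R$. So $Q$ vanishes to order greater than $\epsilon n/2$ at every point of $\Sigma$. The Waldschmidt--Skoda bound then gives $\deg Q\ge\epsilon nt/(2e)>n$, a contradiction.
\end{proof}

Taking norms transfers this to any variety.

\begin{lemma}\label{lem:generic}
Let $Y$ be a projective variety, let $\ov A$ be an adelic divisor on $Y$ with $A$ very ample, and let $\theta\in Y(\ov{K_v})$ be $K$-generic. Let $(c_w)$ be a system of constants and let $\epsilon>0$. There is $r_0>0$ such that a section $s\in H^0(Y,nA)$, $n\ge1$, is zero if
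\[\sup_{Y_w}\|s\|_w\le c_w^n\ \text{ for all }w\qquad\text{and}\qquad\sup_{B(\theta,r)}\|s\|_v\le r^{\epsilon n}\ \text{ for some }0<r\le r_0 .\]
\end{lemma}
\begin{proof}
Choose a finite surjective morphism $p\colon Y\to\PP^e$ with $p^*\mathcal O(1)=\mathcal O(A)$, and let $N$ be its degree. After enlarging the $c_w$ and decreasing $\epsilon$, we may assume that the metrics are pulled back from the Weil metrics. Since $\theta$ is $K$-generic, $p(\theta)$ is an affine point with algebraically independent coordinates. For the same reason it lies in the dense open set over which $p$ is \'etale.

The function $F=s/(p^*x_0)^n$ is integral over $K[T_1,\dots,T_e]$, so its norm $Q$ is a polynomial. Over the \'etale locus $Q(z)=\prod_{p(x)=z}F(x)$. By continuity,
\[|Q(z)|_w\le c_w^{nN}\max(1,|z|_w)^{nN}\]
for all $z$. By the inverse function theorem there is $c>0$ such that $p(B(\theta,r))\supseteq B(p(\theta),cr)$ for small $r$. On the latter ball $|Q|_v\le C^nr^{\epsilon n}$ with $C$ independent of $n$, $s$ and $r$. This is at most $(cr)^{\epsilon n/2}$ for small $r$. Lemma \ref{lem:poly}, applied with $nN$ and $\epsilon/(2N)$, gives $Q=0$. Hence $s=0$.
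\end{proof}

\begin{theorem}\label{thm:lower}
Let $\ov M$ be an adelic divisor on a smooth projective variety $X$. Let $\theta$ be a $K$-generic point of a closed subvariety $Y\subseteq X$, and let $\epsilon>0$. There is $r_0>0$ such that
\[\sup_{B(\theta,r)}\|s\|_v\ge r^{\,\ord_Y(s)+\epsilon n}\]
for all $n\ge1$, all non-zero small sections $s$ of $n\ov M$ and all $0<r\le r_0$.
\end{theorem}
\begin{proof}
Replacing $\ov M$ by a multiple and $s$ by a power, we may assume that $M$ is integral. If $Y=X$, choose a very ample $A$ and a non-zero section $t$ of $A-M$, and apply Lemma \ref{lem:generic} to $st^n$.

Next let $Y$ be a divisor, and put $k=\ord_Y(s)$. Comparing degrees with respect to an ample divisor gives $k\le bn$, for an integer $b$ independent of $s$ and $n$. Give $\mathcal O(Y)$ an adelic metric, let $u$ be its canonical section, and put $s'=s/u^k$. We claim that
\begin{equation}\label{eq:division}
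\sup_{X_w}\|s'\|_w\le c_w^n
\end{equation}
for a system of constants independent of $s$ and $n$.

At the finite places, we may replace the metrics by those of a normal projective integral model to which $\mathcal O(M)$ and $\mathcal O(Y)$ extend. The supremum is then attained at one of the finitely many points of $X_w$ corresponding to the components of the special fiber. At these points $\|u\|_w$ is positive, and it equals $1$ for almost all $w$.

At an Archimedean place, every point is the centre of a closed coordinate polydisc $\{|z_i|\le\rho_i\}$ such that $u$ does not vanish on the part where $|z_1|=\rho_1$. The interiors of finitely many of these cover $X(\C)$, and the maximum principle in $z_1$ gives the bound. This proves \eqref{eq:division}.

The divisor $Y$ is smooth at $\theta$, so it is given by $z_1=0$ in analytic coordinates centred at $\theta$. Suppose $\sup_{B(\theta,r)}\|s\|_v<r^{k+\epsilon n}$ with $r$ small. Cauchy's inequality in $z_1$ gives
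\[\|s'\|_v\le C^nr^{\epsilon n}\quad\text{on }Y\cap B(\theta,cr),\]
with $c,C>0$ independent of $s$, $n$ and $r$. Choose a very ample $A$ and sections $t_1,t_2,t_3$ of $A-M$, $A+Y$ and $A$, none vanishing identically on $Y$. Then
\[s'\,t_1^n\,t_2^k\,t_3^{bn-k}\in H^0(X,(b+1)nA)\]
has non-zero restriction to $Y$. For small $r$, this restriction satisfies the hypotheses of Lemma \ref{lem:generic} for $(b+1)A$, $\epsilon/2$ and the radius $cr$. This is a contradiction.

Finally let $Y$ have codimension at least two. Blowing up $Y$ and resolving singularities gives a smooth projective $X'\to X$ and a prime divisor $Y'$ dominating $Y$ with $\ord_{Y'}=\ord_Y$. The field $\ov{K_v}$ is algebraically closed and of infinite transcendence degree over $K$. So the embedding $K(Y)\to\ov{K_v}$ given by $\theta$ extends to $K(Y')$, which gives a $K$-generic point $\theta'$ of $Y'$ above $\theta$. For some $c>0$ and all small $r$, the ball $B(\theta',cr)$ maps into $B(\theta,r)$. The divisor case, with $\epsilon/2$, gives the lower bound $(cr)^{k+\epsilon n/2}$, where $k=\ord_Y(s)=O(n)$. This is at least $r^{k+\epsilon n}$ for small $r$.
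\end{proof}

\section{Application to Equidistribution}
We return to an equidistributing divisor $\ov D$ and a model $X$. Recall that a non-empty closed subscheme $Z\subsetneq X_{K_v}$ with $K$-closure $Y$ is \emph{admissible} in each of the following cases:
\begin{enumerate}
\item[(i)] $Z=Y_{K_v}$;
\item[(ii)] $Y=X$;
\item[(iii)] $Z$ is reduced and $h_{\ov D}$ is a canonical height on $X$.
\end{enumerate}

\begin{remark}
The scheme $Y$ is the scheme-theoretic image of $Z$ in $X$, so it is reduced if $Z$ is. Each irreducible component of $Y$ has a $K$-generic point lying in $Z(\ov{K_v})$. Indeed, it is dominated by a component of $Z$, and a variety over an uncountable algebraically closed field is not a countable union of proper closed subsets.

Also, the algebraic points with a conjugate in $Z$ are not Zariski dense. To see this, expand a non-zero equation of $Z$ in a basis of $\ov{K_v}$ over $\ov K$. Hence $\int\lambda_Z\,d\eta_{x_m,v}$ is finite for almost all terms of a generic sequence.
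\end{remark}

For a Weil function $\lambda$ of $Z$ and $\Lambda>0$, define the continuous function
\[f_\Lambda:=\Lambda\cdot\min\big(1,(\lambda-\Lambda)_+\big).\]
It vanishes where $\lambda\le\Lambda$ and equals $\Lambda$ where $\lambda\ge\Lambda+1$. For every non-decreasing $\chi$ and all $0\le T\le\Lambda$ we have, wherever $\lambda$ is finite,
\begin{equation}\label{eq:spike}
\chi(\lambda)\ge\chi(\min(\lambda,T))+\frac{\chi(\Lambda)-\chi(T)}{\Lambda}\,f_\Lambda .
\end{equation}

\begin{definition}
Let $\epsilon>0$. A number $c>0$ is \emph{$\epsilon$-attainable} for $\lambda$ if for every sufficiently large $\Lambda$ there is a generic sequence with
\[\limsup_mh_{\ov D}(x_m)\le\zeta+\epsilon\qquad\text{and}\qquad\liminf_m\ n_v\int f_\Lambda\,d\eta_{x_m,v}\ge c .\]
\end{definition}

The next lemma is where Theorem \ref{thm:lower} enters.

\begin{lemma}\label{lem:attain}
Let $Z$ be admissible, with $K$-closure $Y$ and Weil function $\lambda$, and let $\epsilon>0$.
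\begin{enumerate}
\item If $Y=X$, every $c>0$ is $\epsilon$-attainable.
\item If $Y\ne X$, every $c$ with $0<c<\delta(Y)$ is $\epsilon$-attainable.
\item In all cases some $c>0$ is $\epsilon$-attainable.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $c>0$, $\gamma>0$ and an integer $C\ge2c/\epsilon$. By \eqref{eq:approx} there is an adelic divisor $\ov D'$ on a model $X'$, with $D'$ big and $h_{\ov D'}\ge h_{\ov D}$, such that
\[\ell(\ov D')-\zeta\le\min(\epsilon/2,\gamma/C).\]
We may assume that $X'$ is smooth and maps to $X$. If $Y\ne X$, we may also assume that the inverse image of $Y$ is a divisor $E=\sum_im_iE_i$, with $E_i$ prime. We pull all functions back to $X'$. Adding a constant to the Archimedean Green functions of $C\ov D'$, we get an adelic divisor $\ov M$ with
\[h_{\ov M}=C(h_{\ov D'}-\zeta)+c,\qquad\ell(\ov M)\le c+\gamma .\]
For $a>0$ consider the following statement:
\begin{equation}\label{eq:nosection}
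\text{for large $\Lambda$, no positive multiple of $\ov M-\mathcal O_v(af_\Lambda)$ has a non-zero small section.}
\end{equation}

We first show that \eqref{eq:nosection} implies that $c/a$ is $\epsilon$-attainable. Fix a large $\Lambda$. By Theorem \ref{thm:inputs}(b), the essential minimum of $\ov M-\mathcal O_v(af_\Lambda)$ is at most $0$. Since $f_\Lambda$ is bounded and $h_{\ov D'}\ge h_{\ov D}$, there is a generic sequence along which
\[h_{\ov D'}\to\zeta+u,\qquad an_v\int f_\Lambda\,d\eta\to\beta,\qquad\text{with } u\ge0,\quad\beta\ge c+Cu .\]
Apply Theorem \ref{thm:inputs}(c) to this sequence, with weight $\tau=c/\beta\le1$, and to a generic small sequence, with weight $1-\tau$. Along the resulting sequence, $an_v\int f_\Lambda\,d\eta$ has limit at least $c$. The limit of $h_{\ov D'}$ is at most
\[\zeta+\tau u+\epsilon/2\le\zeta+c/C+\epsilon/2\le\zeta+\epsilon .\]
So $c/a$ is $\epsilon$-attainable.

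It remains to verify \eqref{eq:nosection}. Let $F$ be either $X'$ or a prime divisor on $X'$. Call $F$ a \emph{pole of order $j$}, where $j\ge1$, if it has a $K$-generic point $\theta$ such that $\lambda\ge j\log(1/r)-O(1)$ on $B(\theta,r)$ as $r\to0$.

Let $s$ be a non-zero small section of $n(\ov M-\mathcal O_v(af_\Lambda))$. It is a small section of $n\ov M$, and for the metric of $n\ov M$ we have $\|s\|_v\le\exp(-an\Lambda)$ wherever $\lambda\ge\Lambda+1$. At a pole of order $j$, this region contains a ball $B(\theta,r)$ with $j\log(1/r)=\Lambda+O(1)$. The divisor $\ov M$ does not depend on $\Lambda$. So Theorem \ref{thm:lower} shows that, for any $0<\epsilon'<1$ and all large $\Lambda$,
\begin{equation}\label{eq:order}
\ord_F(s)\ge(1-\epsilon')\,a\,j\,n,
\end{equation}
uniformly in $n$ and $s$.

(1) A $K$-generic point of $X$ lying in $Z$ lifts to $X'$, so $X'$ is a pole of order $1$. As $\ord_{X'}=0$, inequality \eqref{eq:order} is impossible. Thus \eqref{eq:nosection} holds with $a=1$.

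(2) Take $a=1$. In case (i), each $E_i$ is a pole of order $m_i$, and $\delta(Y)=\sum_im_i\delta(E_i)$. In case (iii), the strict transform $Y_i'$ of each component of $Y$ of codimension one is a pole of order $1$, and $\delta(Y)=\sum_i\delta(Y_i')$ by \eqref{eq:canonical}. The function $\delta$ is additive and non-negative. So in both cases \eqref{eq:order} and \eqref{eq:small} give
\[(1-\epsilon')\,\delta(Y)\le\frac{\delta(\dv s)}n\le\ell(\ov M)\le c+\gamma .\]
If $c<\delta(Y)$, this is false for small $\gamma$ and $\epsilon'$. Thus \eqref{eq:nosection} holds.

(3) By (1) we may assume $Y\neq X$. Take $c=\gamma=1$. Let $\theta\in Z(\ov{K_v})$ be a $K$-generic point of a component of $Y$. Some $E_i$ dominates this component, and $\theta$ lifts to a $K$-generic point of $E_i$. So $E_i$ is a pole of order $1$. We have $\ord_{E_i}(s)\le bn$, with $b$ depending only on $M$ and $E_i$. This contradicts \eqref{eq:order} for large $a$. For such $a$, the number $1/a$ is $\epsilon$-attainable.
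\end{proof}

We will repeatedly use a diagonal construction. Enumerate the proper closed subsets $W_1,W_2,\dots$ of $U$. Suppose that for each $m$ we have a generic sequence with $\limsup h_{\ov D}\le\zeta+2/m$. Take for $x_m$ a sufficiently late term of it, so that $x_m\notin W_1\cup\dots\cup W_m$ and $h_{\ov D}(x_m)\le\zeta+3/m$. Then $\{x_m\}$ is generic and small.

We now prove the main theorem, in a form which allows different polar loci at different places.

\begin{theorem}\label{thm:simplex}
Let $Y\subsetneq X$ be a non-empty closed subscheme. For each place $v$, let $\lambda_v$ be a Weil function of an admissible subscheme of $X_{K_v}$ with $K$-closure $Y$, and suppose $\lambda_v=\lambda_{Y,v}$ for almost all $v$. Then each $\lambda_v$ is $\mu_v$-integrable. Put
\[e_v(x):=n_v\Big(\int\lambda_v\,d\eta_{x,v}-\int\lambda_v\,d\mu_v\Big).\]
Along every generic small sequence, $0\le\liminf e_v(x_m)\le\limsup e_v(x_m)\le\delta(Y)$. For a family of real numbers $(t_v)$, the following are equivalent:
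\begin{itemize}
\item there is a generic small sequence with $e_v(x_m)\to t_v$ for all $v$;
\item $t_v\ge0$ for all $v$, and $\sum_vt_v\le\delta(Y)$.
\end{itemize}
\end{theorem}
\begin{proof}
Write $\delta=\delta(Y)$. The function $\lambda_{Y,v}-\lambda_v$ is continuous and bounded below on the complement of $Y_v$, and $\mu_v(Y_v)=0$. In particular $\lambda_v$ is integrable. Along a generic small sequence, weak convergence gives
\[\liminf_me_v(x_m)\ge0,\qquad\liminf_m\int(\lambda_{Y,v}-\lambda_v)\,d\eta_{x_m,v}\ge\int(\lambda_{Y,v}-\lambda_v)\,d\mu_v .\]
Let $S$ be a finite set of places containing those where $\lambda_v\ne\lambda_{Y,v}$. The sum $R(S):=\sum_{v\notin S}n_v\int\lambda_v\,d\mu_v$ tends to $0$ as $S$ grows. For any places $w_m$ which lie outside $S$ for large $m$, equation \eqref{eq:total} now gives
\begin{equation}\label{eq:budget}
\limsup_m\Big(\sum_{v\in S}e_v(x_m)+n_{w_m}\int\lambda_{w_m}\,d\eta_{x_m,w_m}\Big)\le\delta+R(S).
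\end{equation}
The integral here is non-negative. Letting $S$ grow proves the bounds on $e_v$, and shows that the first condition implies the second. If $\delta=0$, it also proves the converse.

Assume $\delta>0$, and let $(t_v)$ satisfy the second condition. Enumerate the places $v_1,v_2,\dots$ and fix $m\ge2$. Put
\[\tau_i:=t_{v_i}/\delta\quad(1\le i\le m),\qquad\tau_{m+1}:=1-(\tau_1+\dots+\tau_m).\]
By Lemma \ref{lem:attain}(2), the number $(1-1/m)\delta$ is $(1/m)$-attainable for each $\lambda_{v_i}$. Choose $\Lambda_m\ge m$ large enough for all $i\le m+1$, and let $f_{m,i}$ be the function $f_{\Lambda_m}$ built from $\lambda_{v_i}$.

We obtain $m+1$ generic sequences of bounded Weil height. By \eqref{eq:approx}, there is a single $\ov D'$ on a model with $h_{\ov D'}\ge h_{\ov D}$ and $\limsup h_{\ov D'}\le\zeta+2/m$ along each of them. Pass to subsequences and apply Theorem \ref{thm:inputs}(c) to $\ov D'$ and the $\mathcal O_{v_i}(f_{m,i})$, with weights $\tau_i$. Since $f_{m,i}\ge0$, the diagonal construction gives a generic small sequence with
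\[n_{v_i}\int f_{m,i}\,d\eta_{x_m,v_i}\ge\tau_i\delta-\frac{\delta+1}m\qquad(1\le i\le m+1).\]

Apply \eqref{eq:spike} with $\chi(t)=t$, and let first $m$ and then $T$ tend to infinity. We get $\liminf_me_v(x_m)\ge t_v$ for each $v$. At the moving place $w_m=v_{m+1}$ we have $\lambda_{w_m}\ge f_{m,m+1}$, so
\[\liminf_m\ n_{w_m}\int\lambda_{w_m}\,d\eta_{x_m,w_m}\ge\delta-\sum_wt_w .\]
Inserting these lower bounds in \eqref{eq:budget} gives, for $v\in S$,
\[\limsup_me_v(x_m)\le t_v+\sum_{w\notin S}t_w+R(S).\]
Letting $S$ grow, we conclude that $e_v(x_m)\to t_v$.
\end{proof}

\begin{theorem}\label{thm:dense}
Let $Z\subsetneq X_{K_v}$ be a closed subscheme whose $K$-closure is $X$. There is a generic small sequence such that, for every $T\ge0$,
\[\lim_{m\to\infty}\int(\lambda_Z-T)_+\,d\eta_{x_m,v}=\infty .\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:attain}(1) and the diagonal construction, there are $\Lambda_m\ge m$ and a generic small sequence with $\int f_{\Lambda_m}\,d\eta_{x_m,v}\ge m$. By \eqref{eq:spike}, we have $(\lambda_Z-T)_+\ge(1-T/\Lambda_m)f_{\Lambda_m}$ for $m\ge T$.
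\end{proof}

Together these two theorems give Theorem B. We finish with Theorem C.

\begin{theorem}\label{thm:growth}
Let $Z\subsetneq X_{K_v}$ be admissible with $K$-closure $Y\ne X$, and let $\chi\colon[0,\infty)\to[0,\infty)$ be continuous and non-decreasing. The following are equivalent:
\begin{itemize}
\item $\chi(\lambda_Z)$ is $\mu_v$-integrable, and $\int\chi(\lambda_Z)\,d\eta_{x_m,v}\to\int\chi(\lambda_Z)\,d\mu_v$ for every generic small sequence;
\item as $t\to\infty$, either $\chi(t)=o(t)$, or $\delta(Y)=0$ and $\chi(t)=O(t)$.
\end{itemize}
\end{theorem}
\begin{proof}
Write $\lambda=\lambda_Z$ and assume the second condition. Integrability follows from that of $\lambda$. As $\chi(\min(\lambda,T))$ is continuous, it suffices to show
\[\lim_{T\to\infty}\limsup_m\int_{\lambda>T}\chi(\lambda)\,d\eta_{x_m,v}=0 .\]
If $\chi(t)=o(t)$, this holds because $\limsup_m\int\lambda\,d\eta_{x_m,v}$ is finite by Theorem \ref{thm:simplex}. If $\delta(Y)=0$, the same theorem shows that $\int(\lambda-T/2)_+\,d\eta_{x_m,v}$ converges to $\int(\lambda-T/2)_+\,d\mu_v$, which tends to $0$ as $T\to\infty$. We conclude because $\lambda\le2(\lambda-T/2)_+$ where $\lambda>T$.

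Now assume that the second condition fails. Then either $\delta(Y)>0$ and $\limsup\chi(t)/t>0$, or $\limsup\chi(t)/t=\infty$. By Lemma \ref{lem:attain}, for each $m$ there is a $(1/m)$-attainable number $c_m>0$, and in the first case we take $c_m=\delta(Y)/2$. In both cases there is $\kappa>0$ such that, for each $m$, the inequality $c_m\chi(\Lambda)/\Lambda\ge2\kappa$ holds for arbitrarily large $\Lambda$. The diagonal construction gives $\Lambda_m\to\infty$ and a generic small sequence with
\[\frac{\chi(\Lambda_m)}{\Lambda_m}\,n_v\int f_{\Lambda_m}\,d\eta_{x_m,v}\ge\kappa .\]
Since $\chi(\Lambda_m)\to\infty$, inequality \eqref{eq:spike} gives, for every $T$,
\[\liminf_m\int\chi(\lambda)\,d\eta_{x_m,v}\ge\int\chi(\min(\lambda,T))\,d\mu_v+\frac\kappa{n_v}.\]
Letting $T\to\infty$ shows that the first condition fails.
\end{proof}

\section{Relation to other Equidistribution Results}
By Lemma \ref{lem:biswas}, Section 4 applies over number fields under the hypotheses of \cite[Theorem C]{Biswas}. After adding a positive constant to the height, it also applies under those of \cite[Theorem 5.4.3]{YZ}. Both of these theorems are stated for compactly supported test functions. If $X$ is a compactification of $U$ and $Y=X\setminus U$, Theorem \ref{thm:growth} says how fast a test function may grow towards the boundary.

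For canonical heights we obtain a converse to the theorem of Chambert-Loir and Thuillier. For divisors defined over $K$, the sufficiency in the next statement is their result \cite{CLT}; see \cite{BS} for an extension of it.

\begin{corollary}
Let $h_{\ov D}$ be a canonical height on $X$. Let $Z\subsetneq X_{K_v}$ be a non-empty reduced closed subscheme with $K$-closure $Y$. Then \eqref{eq:intro} holds for $f=\lambda_Z$, with finite limit, along every generic small sequence if and only if $Y\ne X$ and $(\ov D|_{Y_i})^d=0$ for every component $Y_i$ of $Y$ of codimension one.
\end{corollary}
\begin{proof}
Combine Theorems \ref{thm:simplex} and \ref{thm:dense} with \eqref{eq:canonical}.
\end{proof}

For a N\'eron--Tate height, the last condition says that the $Y_i$ are unions of torsion cosets \cite{ZhangBog}. For a rational map $\varphi$ of degree at least two on $\PP^1$ and a point $\beta\in\PP^1(K)$, we have $\delta(\{\beta\})=\widehat h_\varphi(\beta)$. So the question of \cite{PST} has a negative answer for every such map, every non-preperiodic $\beta$ and every place. The next corollary puts Autissier's example, which is the limit $0$ for $P=T-2$, into a general statement.

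\begin{corollary}
For a non-constant $P\in\C[T_1,\dots,T_d]$, consider the averages of $\log|P|$ over the Galois orbits of generic sequences in $\ov\Q^{\,d}$ of Weil height tending to $0$.
\begin{enumerate}
\item If $P$ has coprime integer coefficients, the set of all possible limit points is $[0,\mathrm m(P)]$.
\item If some irreducible factor of $P$ is not proportional to a polynomial with algebraic coefficients, the averages tend to $-\infty$ along some such sequence.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $K=\Q$ and $X=\PP^d$ with the Weil height. Then $\mu_\infty$ is the Haar measure on the unit torus, and $\mu_p$ is the Dirac mass at the Gauss point. Put
\[g_\infty:=\deg P\cdot\log\max(1,|z|)-\log|P(z)| .\]
The average of $\log\max(1,|z|)$ over a Galois orbit lies between $0$ and the height, so it tends to $0$.

In (1), the same formula at all places defines Green functions $g_v$ for the closure $Y$ of $\{P=0\}$. The associated height is $\deg P\cdot h$. The integrals $\int g_v\,d\mu_v$ are $-\mathrm m(P)$ at infinity and $0$ elsewhere. Hence $\delta(Y)=\mathrm m(P)$, and Theorem \ref{thm:simplex} applies.

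In (2), the divisor $Z\subset\PP^d_\R$ defined by $P\ov P$ lies on no hypersurface defined over $\Q$. Galois orbits are stable under complex conjugation, so $\log|P\ov P|$ and $2\log|P|$ have the same averages. The claim follows from Theorem \ref{thm:dense}.
\end{proof}

\begin{remark}
Special sequences behave better. Szpiro and Tucker \cite{ST} proved logarithmic equidistribution for periodic points and iterated preimages on $\PP^1$, with algebraic poles, using Roth's theorem. For torsion points we refer to \cite{BIR,DH,dJLS}. Theorem \ref{thm:simplex} shows that, for any polar divisor of positive height, a result of this kind must use more about the points than their being generic and small.
\end{remark}

\end{document}
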